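\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\wmv}[1]{\stackrel{#1}{\rightsquigarrow}}
\newcommand{\pre}{\Rightarrow_{\rm pre}}
\newcommand{\post}{\Rightarrow_{\rm post}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rel}{\mathrel{\mathcal{R}}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\St}{\mathrm{s}}
\newcommand{\Br}{\mathrm{b}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\We}{\mathrm{w}}
\newcommand{\loops}{\mathsf{loops}}
\newcommand{\exits}{\mathsf{exits}}

\title{\bf A Direct Completeness Proof for Flat Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

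\begin{abstract}
Flat iteration $s^*P$ repeats actions from a finite set $s$ and may at
any time continue as $P$. Van Glabbeek axiomatized strong, branching,
$\eta$-, delay and weak congruence over basic CCS with this operator.
He proved the first two systems complete by comparing normal forms, and
reduced the other three cases to these by saturating terms. This paper
proves all five completeness theorems, for open terms, by one induction
with two cases. The simplification has two sources:
\begin{enumerate}
\item A term is compared with a smallest equivalent term, which can stay
in its equivalence class only by looping.
\item Terms are rewritten at the top level only, and the induction
hypothesis is never applied to a rewritten term.
\end{enumerate}
As a result the proof needs no normal forms, no saturated terms and no
reduction of one congruence to another. It does not even use the
soundness of the axioms.
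\end{abstract}

\section{Introduction}

Equational reasoning about the binary Kleene star in bisimulation
semantics has been studied since \cite{BBP94}. A finite complete
axiomatization exists for basic process algebra without the inactive
process $0$ \cite{FZ94}, but none exists once $0$ is present
\cite{Sew94}. This has drawn attention to stars with a restricted first
argument. For {\em prefix iteration}, where that argument is one action,
\cite{Fok94} deals with strong bisimulation and
\cite{Fok96,AI96,AFGI96} with the silent action $\tau$. A shorter direct
proof for the weak congruence of \cite{AI96} was found later
\cite{CHL06}.

{\em Flat iteration} admits a sum of actions as first argument. Van
Glabbeek \cite{vG97} gave complete axiomatizations of strong, branching,
$\eta$-, delay and weak congruence for it. His proof, which is the
simplest I know of, consists of:
\begin{enumerate}
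\item a lemma that brings every term into a recursively defined normal
form;
\item an induction on pairs of normal forms, for strong and branching
congruence, which has three cases and relies on the Stuttering Lemma of
\cite{GW96};
\item a theorem that on terms all of whose derivatives are
{\em saturated}, the other three congruences coincide with branching or
strong congruence;
\item a theorem that every term is provably equal to such a term, for
whose proof the reader is referred to \cite{AFGI96}.
\end{enumerate}
These steps are connected by the soundness of the axioms, which carries
an equivalence over from the given terms to the rewritten ones.

\paragraph{Results}
I prove the same five completeness theorems
(\cite[Propn.~4.2, Thm.~4.3, Cor.~4.7]{vG97}), with the same axioms and
for open terms, by a single argument. Under an action prefix, every term
$P$ is provably equal to $\loops(P)^*\exits(P)$, an expression that just
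lists the moves of $P$. If $Q$ is a smallest term equivalent to $P$,
then matching the moves of $P$ against those of $Q$ leaves an instance
of one of two axioms. It is FT2 if $P$ can silently reach a different
but equivalent term, and FA2 otherwise or if $\tau$ is not abstracted
from. The five congruences differ only in what counts as a move.

The targets of moves are subterms of the original term, left as they
are. Hence it does not matter that rewriting enlarges a term, and one
need not know that it preserves behaviour. Steps 1, 3 and 4 above give
way to one lemma about the top level of a term (Lem.~\ref{top}). In
step 2 the choice of $Q$ removes one case and shortens the stuttering
argument to two lines. No earlier result is used without proof. The
consequences drawn in \cite{vG97} for $\omega$-completeness, prefix
iteration and parallel composition follow as they do there.

Several ingredients are borrowed. Absorption (Lem.~\ref{absorb}) goes
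back to \cite{HM85}. Proving equivalent terms equal under a prefix is
the plan of \cite{AFGI96,vG97}, and Deng \cite{Deng07} used it to treat
the weak congruences uniformly on basic CCS without iteration or
recursion. Minimal representatives serve a similar purpose in the work
of Liu and Yu \cite{LY20} and of Grabmayer and Fokkink \cite{GF20},
whose proof systems, unlike the present ones, contain a fixed-point
rule. The sum $\exits(P)$ is a one-level version of saturation. The
addition of $\tau$-loops comes from \cite{vG97}, as do most of the laws
in Lem.~\ref{laws}, and my two closing calculations descend from cases
IIa and IIb of that paper. The contribution here is a way of combining
these ideas that makes the rest of the machinery unnecessary.

\paragraph{Outline of the paper}
Section~\ref{language} fixes the language and the five congruences.
Section~\ref{axioms} lists the axioms and a few of their consequences.
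Completeness is proved in Section~\ref{completeness}.

\section{Basic CCS with Flat Iteration}\label{language}

The language and its semantics are those of \cite{vG97}. Let $A_\tau$
consist of a set $A$ of observable actions and the silent action $\tau$,
and let $\Var$ be an infinite set of variables, disjoint from $A_\tau$.
The letters $\alpha,\gamma$ denote elements of $A_\tau$, the letters
$x,y,z$ variables, and $\xi$ an element of $A_\tau\cup\Var$.
{\em Sumforms} $r,s,t,u$ and {\em terms} $P,Q,R,\ldots$ are generated by
\[
s ::= 0 \mid \alpha \mid s+s
\qquad\qquad
P ::= x \mid 0 \mid s.P \mid P+P \mid s^*P ,
\]
with $+$ binding weakest. Write $\alpha\in s$ if $\alpha$ occurs in $s$,
and $s\subseteq t$ if every action of $s$ occurs in $t$. Syntactic
identity is written $\equiv$, and the {\em size} $|P|$ is the number of
symbols in $P$. Transitions are generated by the rules
\[
x\mv{x}x \qquad
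\frac{\alpha\in s}{s.P\mv{\alpha}P} \qquad
\frac{\alpha\in s}{s^*P\mv{\alpha}s^*P}
\]
\[
\frac{P\mv{\xi}P'}{P+Q\mv{\xi}P'} \qquad
\frac{Q\mv{\xi}Q'}{P+Q\mv{\xi}Q'} \qquad
\frac{P\mv{\xi}P'}{s^*P\mv{\xi}P'} .
\]
The following can be read off from these rules.

\begin{lemma}\label{subterm}
If $P\mv{\xi}P'$ then $P'$ is a subterm of $P$, and $P'\equiv\xi$ in
case $\xi\in\Var$. Moreover, $P\mv{\alpha}P$ iff $P$ has the form $r^*R$
with $\alpha\in r$.
\end{lemma}

Throughout the paper $\aleph$ is a fixed element of
$\{\St,\Br,\eta,\De,\We\}$, standing for strong, branching, $\eta$, delay
and weak. Let $\Rightarrow$ be the reflexive and transitive closure of
$\mv{\tau}$, and let $P\mv{(\xi)}P'$ mean that $P\mv{\xi}P'$, or that
$\xi=\tau$ and $P\equiv P'$. Put
\[
{\pre}:=\begin{cases}\Rightarrow&\text{if }\aleph\in\{\De,\We\}\\
\equiv&\text{otherwise,}\end{cases}
\qquad
{\post}:=\begin{cases}\Rightarrow&\text{if }\aleph\in\{\eta,\We\}\\
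\equiv&\text{otherwise,}\end{cases}
\]
and write $P\wmv{\xi}P'$ for $P\pre\;\mv{\xi}\;\post P'$. The
$\xi$-transition in such a path is its {\em middle step}.

\begin{definition}\label{bisim}\rm
A symmetric relation $\Rel$ on terms is an {\em $\aleph$-bisimulation}
if, whenever $P\Rel Q$ and $P\mv{\xi}P'$, there is a $Q'$ with
$P'\Rel Q'$ such that
\begin{itemize}
\item for $\aleph=\St$: \ $Q\mv{\xi}Q'$;
\item for $\aleph\neq\St$: \ $Q\Rightarrow Q_1\mv{(\xi)}\;\post Q'$ for
some $Q_1$, which must satisfy $P\Rel Q_1$ if $\aleph\in\{\Br,\eta\}$.
\end{itemize}
Terms related by some $\aleph$-bisimulation are {\em equivalent},
notation $P\approx Q$. They are {\em $\aleph$-congruent}, notation
$P\approx^c Q$, if for each $P\mv{\xi}P'$ there is a $Q'\approx P'$ with
$Q\wmv{\xi}Q'$, and likewise with $P$ and $Q$ interchanged.
\end{definition}

For the five values of $\aleph$ these are the relations of
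\cite[Defs.~2.1 and 2.4]{vG97}. In particular $\approx^c$ equals
$\approx$ when $\aleph=\St$. The next facts are standard for any
transition system \cite{GW96,Bas96}.

\begin{lemma}\label{equiv}
The relation $\approx$ is an $\aleph$-bisimulation and an equivalence.
If $P\approx Q$ and $P\Rightarrow P'$, then $Q\Rightarrow Q'$ for some
$Q'\approx P'$.
\end{lemma}
\begin{proof}
The identity is an $\aleph$-bisimulation, and so is any union of
$\aleph$-bisimulations. Thus $\approx$ is a reflexive
$\aleph$-bisimulation, and the claim about paths follows by induction on
their length. Now let $P\approx Q\approx R$ and $P\mv{\xi}P'$. Take the
answer of $Q$, and let $R$ answer in turn its leading $\tau$-steps, its
middle step (if any) and its trailing $\tau$-steps. The result meets
Def.~\ref{bisim} for the relation ${\approx}\circ{\approx}$, so
$\approx$ is transitive.
\end{proof}

\section{Axiom Systems}\label{axioms}

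Table~\ref{table} shows the axioms of \cite{vG97}. The system $\E_\St$
consists of A1--6 and FA1,2, with A1--4 taken for sumforms as well as
for terms. The other systems are
\[
\begin{array}{ll}
\E_\Br=\E_\St\cup\{\mathrm{FT1},\mathrm{FT2}\},\qquad &
\E_\eta=\E_\Br\cup\{\mathrm{T3},\mathrm{FT3}\},\\[2pt]
\E_\De=\E_\St\cup\{\mathrm{T1},\mathrm{FFIR}\}, &
\E_\We=\E_\De\cup\{\mathrm{T3},\mathrm{FT3}\}.
\end{array}
\]
Their soundness is a routine check \cite[Propn.~3.2]{vG97} and plays no
part below.

\begin{table}[htb]
\[
\begin{array}{|lrcl|}
\hline
\mathrm{A1} & x+y &=& y+x\\
\mathrm{A2} & (x+y)+z &=& x+(y+z)\\
\mathrm{A3} & x+x &=& x\\
\mathrm{A4} & x+0 &=& x\\
\mathrm{A5} & (s+t).x &=& s.x+t.x\\
\mathrm{A6} & 0.x &=& 0\\
\mathrm{FA1} & 0^*x &=& x\\
\mathrm{FA2} & s^*(t.(s+t)^*x+x) &=& (s+t)^*x\\
\hline
\mathrm{FT1} & (s+\tau)^*x &=& \tau.s^*x+s^*x\\
\mathrm{FT2} & \alpha.s^*(\tau.s^*(x+y)+x) &=& \alpha.s^*(x+y)\\
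\hline
\mathrm{T1} & \alpha.\tau.x &=& \alpha.x\\
\mathrm{FFIR} & (s+\tau)^*x &=& \tau.s^*x\\
\hline
\mathrm{T3} & \alpha.(x+\tau.y) &=& \alpha.(x+\tau.y)+\alpha.y\\
\mathrm{FT3} & s^*(x+\tau.y) &=& s^*(x+\tau.y+s.y)\\
\hline
\end{array}
\]
\caption{The axioms}\label{table}
\end{table}

From here on $P=Q$ means that this equation is derivable from
$\E_\aleph$ in equational logic, and $P\leq Q$ means $P+Q=Q$. Axioms
A1--6 are used silently. They make $\leq$ a partial order modulo $=$, in
which finite sums are least upper bounds (the empty sum being $0$). They
also allow a sumform to be treated as a finite set of actions, with
$s.P=\sum_{\alpha\in s}\alpha.P$.

\begin{lemma}\label{laws}\mbox{}
\begin{enumerate}
\item[\rm(a)] $t^*x=t.t^*x+x$, and $s^*(t^*x)=t^*x$ if $s\subseteq t$.
\item[\rm(b)] If $\aleph\in\{\De,\We\}$, then $x\leq\tau.x$, and
{\rm FT1} and {\rm FT2} are derivable.
\item[\rm(c)] If $\aleph\neq\St$, then $\gamma.(s+\tau)^*x=\gamma.s^*x$.
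\item[\rm(d)] If $\aleph\in\{\eta,\We\}$, $\tau.P\leq R$ and
$\alpha\in s$, then $s^*R=s^*(R+\alpha.P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first law is FA2 with $0$ for $s$, simplified by FA1. For
$s\subseteq t$, FA2 reads $s^*(t.t^*x+x)=t^*x$, which gives the second.

(b) By (a), FFIR and FA1, $x\leq\tau^*x=\tau.x$. So FFIR implies FT1.
For FT2, put $Z\equiv s^*(x+y)$ and $W\equiv(s+\tau)^*(x+y)$. Then
$x\leq Z\leq\tau.Z=W$, so by (a) and T1,
$\alpha.s^*(\tau.Z+x)=\alpha.s^*W=\alpha.W=\alpha.\tau.Z=\alpha.Z$.

(c) Put $Z\equiv s^*x$. By FT1 the left-hand side equals
$\gamma.(\tau.Z+Z)$. This equals $\gamma.Z$ by FA1 and FT2, with $0$ for
$s$ and $Z$ for both variables.

(d) By FT3, both sides equal $s^*(R+s.P)$.
\end{proof}

\section{Completeness}\label{completeness}

The first subsection expresses a term by means of its moves. The second
compares the moves of equivalent terms. To treat actions and variables
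alike, $\xi.P$ stands for the term $\xi$ when $\xi$ is a variable.

\subsection{Loops and exits}

\begin{lemma}\label{absorb}
$P=\sum\{\xi.P'\mid P\mv{\xi}P'\}$, and $P\wmv{\xi}P'$ implies
$\xi.P'\leq P$.
\end{lemma}
\begin{proof}
The equation follows by structural induction, with Lem.~\ref{laws}(a)
for the star. Now let $P\pre P_1\mv{\xi}P_2\post P'$. It suffices to show
\[
\xi.P'\;\leq\;\xi.P_2\;\leq\;P_1\;\leq\;P .
\]
The equation gives the middle inequality, and shows that $\tau.R'\leq R$
for every transition $R\mv{\tau}R'$. If $\aleph\in\{\De,\We\}$ it follows
that $R'\leq R$, by Lem.~\ref{laws}(b). If $\aleph\in\{\eta,\We\}$ it
follows that $\xi.R'\leq\xi.R$, by T3 (or trivially, if $\xi$ is a
variable). Applying these along the leading and the trailing
$\tau$-steps yields the other two inequalities.
\end{proof}

\begin{definition}\rm
The {\em moves} of $P$ are the pairs $(\xi,P')$ with $P\wmv{\xi}P'$ and,
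if $\aleph\neq\St$, also the {\em idle} move $(\tau,P)$. A move of the
form $(\alpha,P)$ is a {\em loop}; every other move is an {\em exit}.
Put
\[
\loops(P):=\sum\{\alpha\mid(\alpha,P)\text{ is a loop of }P\},
\]
\[
\exits(P):=\sum\{\xi.P'\mid(\xi,P')\text{ is an exit of }P\}.
\]
\end{definition}

These sums are finite by Lem.~\ref{subterm}. For example, if
$P\equiv a^*(\tau.c.0)$ and $\aleph=\We$, then $\loops(P)$ is $a+\tau$
and $\exits(P)$ is $\tau.c.0+c.0+a.c.0$.

\begin{lemma}\label{top}
$\gamma.P=\gamma.\loops(P)^*\exits(P)$ for all $P$ and $\gamma$.
\end{lemma}
\begin{proof}
If $P$ has the form $r^*R$, this defines $r$ and $R$; otherwise take
$r\equiv0$ and $R\equiv P$. Either way $P=r^*R$, and the transitions of
$P$ are those of $R$ together with $P\mv{\alpha}P$ for $\alpha\in r$. By
Lem.~\ref{subterm}, $\loops(P)$ is $r$ if $\aleph=\St$, and $r+\tau$
otherwise. So by Lem.~\ref{laws}(c) it is enough to prove
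$r^*R=r^*\exits(P)$.

Let $(\xi,P')$ be an exit of $P$. From a path $P\wmv{\xi}P'$ delete the
initial transitions of the form $P\mv{\alpha}P$. What is left is
nonempty and begins with a transition of $R$. If it contains the middle
step, then $R\wmv{\xi}P'$, so $\xi.P'\leq R$ by Lem.~\ref{absorb}. If
not, then $\xi\in r$, $\aleph\in\{\eta,\We\}$ and $R\wmv{\tau}P'$, so
$\tau.P'\leq R$ and Lem.~\ref{laws}(d) applies. In both cases
$r^*R'=r^*(R'+\xi.P')$ for every $R'\geq R$. Adding the exits one at a
time gives $r^*R=r^*(R+\exits(P))$. Finally, each transition of $R$
yields an exit of $P$, so $R\leq\exits(P)$ by Lem.~\ref{absorb}.
\end{proof}

\subsection{Completeness for all five congruences}

Two moves {\em match} if they have the same label and equivalent
targets. Borrowing a word from \cite{GV90}, call $Q$ a {\em bottom term}
if $Q\Rightarrow Q_1\approx Q$ implies $Q_1\equiv Q$.

\begin{lemma}\label{transfer}
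Let $P\approx Q$. If $\aleph=\St$ or $Q$ is a bottom term, then every
move of $P$ is matched by a move of $Q$.
\end{lemma}
\begin{proof}
For $\aleph=\St$ this is the definition, and idle moves match each
other. So let $\aleph\neq\St$ and $P\pre\;\mv{\xi}\;\post P'$. Answering
the three segments in turn (Lem.~\ref{equiv}) gives
\[
Q\pre Q_0\Rightarrow Q_1\mv{(\xi)}\;\post Q'
\quad\text{with}\quad P'\approx Q'.
\]
If $\aleph\in\{\De,\We\}$, then $Q\pre Q_1$ by the definition of $\pre$.
If $\aleph\in\{\Br,\eta\}$, then $Q_1\approx P\approx Q$, so
$Q_1\equiv Q$. Hence $Q\pre\;\mv{(\xi)}\;\post Q'$. This makes
$(\xi,Q')$ a move of $Q$ even if the step $\mv{(\xi)}$ is empty: in that
case $\xi=\tau$, and either the whole path is empty and the move is
idle, or one of its $\tau$-transitions can serve as middle step.
\end{proof}

\begin{proposition}\label{main}
If $P\approx Q$, then $\gamma.P=\gamma.Q$ for all $\gamma\in A_\tau$.
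\end{proposition}
\begin{proof}
I show by induction on $n$ that this holds for terms of size at most
$n$. Let $C$ be the equivalence class of $P$ and $Q$. Both terms can be
compared with one smallest member of $C$, so assume that $Q$ itself has
the least size in $C$. Then, by Lem.~\ref{subterm},
\begin{equation}\label{least}
\text{a path from $Q$ to a term in $C$ visits no term other than $Q$.}
\end{equation}
In particular $Q$ is a bottom term. Put
\[
s\equiv\loops(P),\quad E\equiv\exits(P),\quad
t\equiv\loops(Q),\quad Y\equiv\exits(Q),\quad Z\equiv t^*Y.
\]
By Lem.~\ref{top} the goal is $\gamma.s^*E=\gamma.Z$.

Call a move of $P$ or $Q$ {\em inner} if its label is in $A_\tau$ and
its target is in $C$, and {\em outer} otherwise. Loops are inner, and
matching moves are of the same kind. By (\ref{least}) the inner moves of
$Q$ are just its loops, so its outer moves are the ones summed in $Y$.
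Let $X$ be the sum of the terms $\xi.P'$ over the outer moves $(\xi,P')$
of $P$, and let $u$ be the sum of the labels of the inner exits of $P$.
The induction hypothesis is used twice.
\begin{itemize}
\item If $(\alpha,P')$ is an inner exit of $P$, then $|Q|\leq|P'|<n$, so
$\alpha.P'=\alpha.Q=\alpha.Z$. Therefore $E=u.Z+X$.
\item If $(\xi,P')$ and $(\xi,Q')$ are matching outer moves of $P$ and
$Q$, then $\xi.P'=\xi.Q'$. Indeed, either $\xi$ is a variable, or $P'$
and $Q'$ are proper subterms of $P$ and $Q$.
\end{itemize}
By Lem.~\ref{transfer} every move of $P$ is matched by one of $Q$. For
the inner and the outer moves respectively, this gives
\begin{equation}\label{half}
s+u\subseteq t\qquad\text{and}\qquad X\leq Y.
\end{equation}

\noindent
{\em Case I: $\aleph=\St$ or $P$ is a bottom term.} Then
Lem.~\ref{transfer} also applies from $Q$ to $P$, and gives the
converses of (\ref{half}). So $t=s+u$ and $X=Y$, and
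\[
s^*E\;=\;s^*(u.(s+u)^*Y+Y)\;\stackrel{\rm FA2}{=}\;(s+u)^*Y\;=\;Z.
\]

\noindent
{\em Case II: $\aleph\neq\St$ and $P$ is not a bottom term.} Then
$P\mv{\tau}P_1\Rightarrow P_2$ with $P_1\not\equiv P$ and $P_2\in C$. By
Lem.~\ref{equiv}, $Q\Rightarrow Q_1\Rightarrow Q_2$ with
$Q_1\approx P_1$ and $Q_2\approx P_2$, and by (\ref{least}),
$Q_1\equiv Q$. So $(\tau,P_1)$ is an inner exit of $P$, and $\tau\in u$.
Now (\ref{half}) and Lem.~\ref{laws}(a) give
\[
\tau.Z\leq E\leq t.Z+Y=Z
\qquad\text{and}\qquad
Z=s^*Z=s^*(E+Z).
\]
As FT2 is available for every $\aleph\neq\St$ (Lem.~\ref{laws}(b)),
\[
\gamma.s^*E\;=\;\gamma.s^*(\tau.s^*(E+Z)+E)
\;\stackrel{\rm FT2}{=}\;\gamma.s^*(E+Z)\;=\;\gamma.Z .
\]
This completes the induction.
\end{proof}

\begin{theorem}
Let $\aleph\in\{\St,\Br,\eta,\De,\We\}$, and let $P$ and $Q$ be terms,
possibly open. If $P$ and $Q$ are $\aleph$-congruent, then
$\E_\aleph\vdash P=Q$.
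\end{theorem}
\begin{proof}
For each transition $P\mv{\xi}P'$ there is a $Q'\approx P'$ with
$Q\wmv{\xi}Q'$. By Propn.~\ref{main} (or trivially, if $\xi$ is a
variable) and Lem.~\ref{absorb}, $\xi.P'=\xi.Q'\leq Q$. Summing over the
transitions of $P$ gives $P\leq Q$, again by Lem.~\ref{absorb}. By
symmetry $Q\leq P$, so $P=Q$.
\end{proof}

\end{document}
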